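\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}

\begin{document}
\title[Four families of Maass cusp forms]{A direct approach to four families of $q$-hypergeometric Maass cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Lovejoy, and Rolen showed that four families of $q$-hypergeometric series generate the positive Fourier coefficients of Maass cusp forms. We give a short proof of their theorem from classical facts. The polynomials defining the series arise by repeatedly conjugating a $q$-shift, and this yields the required Bailey pairs. The Maass form is an integral of Siegel's theta function, and it is cuspidal because a sign-reversing involution makes a Gauss sum vanish. Neither mock Maass theta functions nor quantum modular forms are needed.
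\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

The series studied here are built from a family of polynomials. Write $(a)_n=(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$, and set
\[
\qbin{n}{m}:=\frac{(q)_n}{(q)_m(q)_{n-m}}\quad\text{if }0\le m\le n,\qquad \qbin{n}{m}:=0\quad\text{otherwise}.
\]
Let $\chi_A\in\{0,1\}$ be the truth value of $A$. For integers $1\le\ell\le k$ and $b\in\{0,1\}$, put
\begin{multline}\label{Hdef}
H_n(k,\ell;b;q)\\
:=\sum_{n=n_k\ge\dots\ge n_1\ge0}\ \prod_{j=1}^{k-1}q^{n_j^2+(1-b)n_j}
\qbin{n_{j+1}-n_j-bj+\sum_{r=1}^j(2n_r+\chi_{\ell>r})}{n_{j+1}-n_j}.
\end{multline}
Hikami and Lovejoy \cite{HL} met the case $b=1$ in the colored Jones polynomials of torus knots. Bringmann, Lovejoy, and Rolen \cite{BLR} then introduced
\begin{align*}
F_1(k,\ell;q)&:=\sum_{n\ge0}(q)_n(-1)^nq^{\binom{n+1}2}H_n(k,\ell;0;q),\\
F_2(k,\ell;q)&:=\sum_{n\ge0}(q^2;q^2)_n(-1)^nH_n(k,\ell;0;q),\\
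F_3(k,\ell;q)&:=\sum_{n\ge1}(q)_{n-1}(-1)^nq^{\binom{n+1}2}H_n(k,\ell;1;q),\\
F_4(k,\ell;q)&:=\sum_{n\ge1}(-1)_n(q)_{n-1}(-q)^nH_n(k,\ell;1;q),
\end{align*}
where $F_2$ means the average of the limits of the even and the odd partial sums. For $k=1$, the series $F_2$ and $F_4$ are essentially the functions $\sigma$ and $\sigma^*$ of Andrews, Dyson, and Hickerson \cite{ADH}, which Cohen \cite{Co} assembled into a Maass waveform.

Let $\tau=u+iv$ lie in the upper half-plane, $e(z):=e^{2\pi iz}$, and $q^\alpha:=e(\alpha\tau)$. To a Fourier expansion
\[
G(\tau)=v^{\frac12}\sum_{n\ne0}A(n)K_0\Big(\frac{2\pi|n|v}N\Big)e\Big(\frac{nu}N\Big)
\]
we attach the $q$-series $G^+(\tau):=\sum_{n>0}A(n)q^{n/N}$. Our aim is a simpler proof of the main result of \cite{BLR}, which is Theorem 1.1 there.

\begin{theorem}\label{main}
Let $1\le\ell\le k$ and $j\in\{1,2,3,4\}$. Put $d=1$ for odd $j$ and $d=2$ for even $j$. Then there are $\alpha\in\Q$ and a Maass cusp form $G_{j,k,\ell}$ of eigenvalue $1/4$ on a congruence subgroup of $\SL_2(\Z)$ with
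\[
G_{j,k,\ell}^+(\tau)=q^\alpha F_j\big(k,\ell;q^d\big).
\]
\end{theorem}

The proof in \cite{BLR}, the only one we know, has three stages. First, two Bailey pairs turn the $F_j$ into indefinite theta series. They are obtained from the $(2k-1)$-fold sums in a theorem of Lovejoy \cite{Lo} by changing variables and evaluating $k$ of the sums; for $b=1$ this is done in \cite{HL}. Second, the completion terms of the corresponding mock Maass theta functions of Zwegers \cite{Zw} are shown to cancel. Third, cuspidality is inferred from the behavior of the $F_j$ at roots of unity, by extending the integral transform of Lewis and Zagier \cite{LZ}.

We replace the first stage by one commutation rule, whose iteration produces \eqref{Hdef} factor by factor. The other two stages are replaced by a direct proof of the next theorem. For an integer $M\ge2$ and $a=(a_1,a_2)\in\Q^2$, define
\[
Q(x,y):=\tfrac12\big((M+1)x^2-(M-1)y^2\big),\qquad \phi\big(a+(n,\nu)\big):=(-1)^{n+\nu}\quad(n,\nu\in\Z),
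\]
and
\[
S_{a;M}(\tau):=\sum_{\substack{(x,y)\in a+\Z^2\\|y|<|x|}}\phi(x,y)q^{Q(x,y)}.
\]

\begin{theorem}\label{theta}
Suppose that $a_1\pm a_2\notin\Z$ and $(M+1)a_1\pm(M-1)a_2\in\Z$ for both signs. Then $S_{a;M}=G^+$ for a Maass waveform $G$ of eigenvalue $1/4$ on a congruence subgroup. If in addition $2a_2$ is a quotient of two odd integers, then $G$ is a cusp form.
\end{theorem}

\begin{remark}
The second assertion removes a delicate step. In \cite{BLR}, the radial limits of the $F_j$ are deduced from the fact that the series terminate at roots of unity. Termination alone does not suffice for this. Indeed, with $\Pi_n:=(q)_n(-q)_n^3$, the series $1+\sum_{n\ge0}(\Pi_{n+1}-\Pi_n)$ terminates at every root of unity, but its sum $(q^2;q^2)_\infty^3/(q)_\infty^2$ is unbounded as $q\to1^-$. Our proof does not use radial limits of the $F_j$.
\end{remark}

Several ideas below have earlier sources. The first assertion of Theorem \ref{theta} belongs to the theory of \cite{Zw}, and we do not claim it as new. We prove it by Hecke's method of integrating a theta function modulo units, which produces the forms of Maass \cite{Ma}. Li and Roehrig \cite{LR} have already expressed the functions of Zwegers and Cohen by such integrals. Polishchuk \cite{Po} used a pair of reflections in a similar way for holomorphic indefinite theta series. The plan of running the Bailey chain backwards, forming partial sums, and running it forwards underlies \cite{Lo}, and a second Bailey pair is also subtracted in \cite{HL} when $b=1$. A route to the same pairs through Andrews--Gordon polynomials is suggested without details in \cite{BLR}; compare Warnaar \cite{Wa}. Finally, sums of products of Gaussian polynomials are generated from $q$-commuting variables in work of Di Francesco and Kedem \cite{DK}. What we add is the operator formula for $H_n$ in Lemma \ref{words}, the resulting derivation of the two Bailey pairs, and the direct proof of cuspidality.

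Section \ref{prelim} collects the classical facts that we use. Section \ref{proofs} proves the two theorems, and Section \ref{outlook} records two questions.

\section{Preliminaries}\label{prelim}

\subsection{Bailey pairs}
Fix $0<|q|<1$ and put $1/(q)_n:=0$ for $n<0$. We use the $q$-binomial theorem \cite[Section 1.3]{GR} in the forms
\begin{equation}\label{binom}
(z)_s=\sum_{i\ge0}(-z)^iq^{\binom i2}\qbin si,\qquad
\frac1{(z)_s}=\sum_{i\ge0}\qbin{i+s-1}iz^i,\qquad
\frac1{(z)_\infty}=\sum_{i\ge0}\frac{z^i}{(q)_i},
\end{equation}
where $s\ge1$, and the $q$-Gauss sum \cite[(1.5.1)]{GR}
\begin{equation}\label{gauss}
\sum_{i\ge0}\frac{(\rho_1)_i(\rho_2)_i}{(q)_i(c)_i}\Big(\frac c{\rho_1\rho_2}\Big)^i
=\frac{(c/\rho_1)_\infty(c/\rho_2)_\infty}{(c)_\infty(c/(\rho_1\rho_2))_\infty}\qquad(|c|<|\rho_1\rho_2|).
\end{equation}

For $\nu\in\Z$ and $n\ge0$, consider the elements of $\C[[X]]$ given by
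\begin{equation}\label{fg}
f_\nu:=\sum_{i\ge0}\frac{X^i}{(q)_{i-\nu}(q)_{i+\nu}}=f_{-\nu},\qquad
g_n:=f_n-q^{2n+1}f_{n+1}=\sum_{i\ge0}\frac{(1-q^{2n+1})X^i}{(q)_{i-n}(q)_{i+n+1}}.
\end{equation}
A Bailey pair relative to $1$ is an expansion $\sum_{n\ge0}\beta_nX^n=\sum_{n\ge0}\alpha_nf_n$. Up to normalization, a Bailey pair relative to $q$ is an expansion in the $g_n$. Define invertible linear operators, acting termwise on $\C[[X]]$, by
\[
D:X^n\mapsto q^nX^n,\qquad B_0:X^n\mapsto\frac{q^{n^2}X^n}{(X)_\infty},\qquad B_1:=B_0D.
\]
The simplest step of the Bailey chain and the unit Bailey pair \cite{An} then read as follows.

\begin{lemma}\label{bailey}
We have
\[
B_0f_\nu=q^{\nu^2}f_\nu,\qquad B_1g_n=q^{n^2+n}g_n,\qquad 1=\sum_{\nu\in\Z}(-1)^\nu q^{\binom\nu2}f_\nu.
\]
\end{lemma}

\begin{proof}
On comparing coefficients, the first two claims become the cases $m=2|\nu|$ and $m=2n+1$ of
\[
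\sum_{i=0}^N\frac{q^{i^2+mi}}{(q)_{N-i}(q)_i(q)_{i+m}}=\frac1{(q)_N(q)_{N+m}}.
\]
This is \eqref{gauss} with $\rho_1=q^{-N}$, $c=q^{m+1}$, and $\rho_2\to\infty$. By \eqref{binom}, the coefficient of $X^i$ in the sum over $\nu$ is $(-1)^iq^{\binom{i+1}2}(q^{-i})_{2i}/(q)_{2i}$, which is $1$ for $i=0$ and $0$ otherwise.
\end{proof}

\subsection{Maass waveforms}
A \emph{Maass waveform} of eigenvalue $1/4$ on a congruence subgroup $\Gamma$ is a smooth $\Gamma$-invariant function $G$, of at most polynomial growth at the cusps, with $-v^2(\partial_u^2+\partial_v^2)G=G/4$. For $\gamma\in\SL_2(\Z)$, its Fourier expansion at $\gamma\infty$ gives
\begin{equation}\label{const}
G(\gamma\tau)=v^{\frac12}(\kappa_1+\kappa_2\log v)+o(1)\qquad(v\to\infty),
\end{equation}
with constants $\kappa_1,\kappa_2$ depending on $\gamma$ (see \cite[Chapter 3]{Iw}). It is a \emph{cusp form} if these constants always vanish. If $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ with $c\ne0$, then $\gamma(-d/c+iv)=\gamma\infty+i/(c^2v)$. So by \eqref{const}, a waveform with no constant term at $\infty$ is a cusp form as soon as
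\begin{equation}\label{crit}
\lim_{v\to0^+}G(u+iv)=0\qquad\text{for every }u\in\Q.
\end{equation}

\subsection{Siegel's theta function}
Factor $Q=\lambda_+\lambda_-$, and define its positive definite majorants $Q_t$, for $t\in\R$, by
\[
\lambda_\pm(x,y):=\sqrt{\tfrac{M+1}2}\,x\pm\sqrt{\tfrac{M-1}2}\,y,\qquad Q_t:=\tfrac12\big(e^{-t}\lambda_+^2+e^t\lambda_-^2\big).
\]
Let $L\subset\Q^2$ be a lattice with $Q(L)\subset\Z$. Let $L'$ be its dual for the bilinear form $Q(r+r')-Q(r)-Q(r')$, and let $N$ be a positive integer with $NQ(L')\subset\Z$. The classical theta transformation law \cite{Si} says that, for all $\mu\in L'$ and $t\in\R$,
\begin{equation}\label{siegel}
v^{\frac12}\sum_{r\in\mu+L}e\big(Q(r)u\big)e^{-2\pi vQ_t(r)}\quad\text{is invariant under }\Gamma(N).
\end{equation}
In modern terms, these functions transform in weight $0$ under the Weil representation \cite[Theorem 4.1]{Bo}, which in even signature is trivial on $\Gamma(N)$ (see \cite{Sch}).

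\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{theta}}
Let $T>0$ satisfy $\cosh T=M$, so that $\lambda_\pm(1,1)=e^{\pm T/2}$. With $r$ running over $a+\Z^2$, set
\begin{equation}\label{Gdef}
G(\tau):=\frac{v^{\frac12}}2\int_{-T}^T\sum_rh(r,t)\,dt,\qquad h(r,t):=\phi(r)e\big(Q(r)u\big)e^{-2\pi vQ_t(r)}.
\end{equation}
If $m_0$ is a common denominator of $a_1,a_2$ and $L=2m_0\Z^2$, then $a+\Z^2\subset L'$ and $\phi$ is constant on cosets of $L$. By \eqref{siegel}, $G$ is invariant under some $\Gamma(N)$. The trivial bound $G(\tau)\ll v^{1/2}+v^{-1/2}$, uniform in $u$, gives polynomial growth at every cusp.

\smallskip\noindent\emph{The Fourier expansion.}
Since $M^2-1$ is not a square and $a\notin\Z^2$, we have $Q(r)\ne0$. Hence
\[
Q_t(r)=|Q(r)|\cosh(t-t_r),\qquad\text{where }t_r:=\log|\lambda_+(r)/\lambda_-(r)|.
\]
The reflections of $Q$ in the vectors $(1,\pm1)$ are
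\[
w_\pm(x,y):=(x,y)-\big((M+1)x\mp(M-1)y\big)(1,\pm1).
\]
By hypothesis they move each $r$ by an integer multiple of $(1,\pm1)$, so they preserve $a+\Z^2$ and $\phi$. They send $(\lambda_+,\lambda_-)$ to $-(e^{\pm T}\lambda_-,e^{\mp T}\lambda_+)$, and thus $t_r$ to $\pm2T-t_r$. Let the infinite dihedral group $W=\langle w_+,w_-\rangle$ act on $\R$ by $w_\pm t:=\pm2T-t$. Then $t_{wr}=wt_r$ and $h(wr,wt)=h(r,t)$ for $w\in W$.

Let $\omega(t)$ be $1$, $\frac12$, or $0$ according as $|t|<T$, $|t|=T$, or $|t|>T$. Then $\sum_{w\in W}\omega(wt)=1$ for every $t$. Substituting $(r,t)\mapsto(w^{-1}r,w^{-1}t)$, we obtain
\begin{align*}
\sum_r\int_\R\omega(t)h(r,t)\,dt&=\sum_{w,r}\int_\R\omega(t)\omega(wt_r)h(r,t)\,dt\\
&=\sum_{w,r}\int_\R\omega(w^{-1}t)\omega(t_r)h(r,t)\,dt=\sum_r\omega(t_r)\int_\R h(r,t)\,dt.
\end{align*}
The same computation with $|h|$ justifies the rearrangements. As $\int_\R e^{-z\cosh t}dt=2K_0(z)$, this says that
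\begin{equation}\label{fourier}
G(\tau)=v^{\frac12}\sum_r\omega(t_r)\phi(r)K_0\big(2\pi|Q(r)|v\big)e\big(Q(r)u\big).
\end{equation}
The terms that occur satisfy $|Q(r)|\ge Q_0(r)/M$, so we may differentiate termwise. Bessel's equation now shows that $G$ is a Maass waveform of eigenvalue $1/4$, and it has no constant term at $\infty$. If $r=(x,y)$ and $Q(r)>0$, then $t_r$ is a strictly increasing function of $y/x$, equal to $\pm T$ at $y/x=\pm1$. Since $a_1\pm a_2\notin\Z$, the case $|y|=|x|$ does not occur. Thus $G^+=S_{a;M}$.

\smallskip\noindent\emph{Cuspidality.}
Suppose that $2a_2=m/p$ with $m,p$ odd, and fix $u\in\Q$. We claim that the periodic function $\psi(r):=\phi(r)e(Q(r)u)$ on $a+\Z^2$ has mean zero. For fixed $n$, its value at $a+(n,\nu)$ is a constant times $(-1)^\nu\zeta^{p\nu^2+m\nu}$, where $\zeta:=e(-(M-1)u/(2p))$. Choose a positive integer $c=2^sc'$ with $s\ge1$, $c'$ odd, and $\zeta^c=1$. The congruences
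\[
\nu'\equiv\nu\pmod{c'},\qquad p(\nu+\nu')+m\equiv0\pmod{2^s}
\]
define an involution $\nu\mapsto\nu'$ of $\Z/c\Z$. It changes the parity of $\nu$. It preserves $p\nu^2+m\nu$ modulo $c$, since the difference of the two values is $(\nu'-\nu)(p(\nu+\nu')+m)$. Therefore
\[
\sum_{\nu\bmod c}(-1)^\nu\zeta^{p\nu^2+m\nu}=0,
\]
which proves the claim.

It follows that $\psi$ is a finite linear combination of functions $e(\xi\cdot r)$ with $\xi\in\Q^2\setminus\Z^2$. For each of these, Poisson summation gives
\[
\sum_re(\xi\cdot r)e^{-2\pi vQ_t(r)}\ll v^{-1}\sum_{\mu\in\Z^2}e^{-\delta|\mu-\xi|^2/v}
\]
for some $\delta>0$, uniformly for $|t|\le T$. The right side decays exponentially in $1/v$ as $v\to0^+$. By \eqref{Gdef}, condition \eqref{crit} holds, so $G$ is a cusp form.\qed

\subsection{Proof of Theorem \ref{main}}
We first express the polynomials $H_n$ through the operators $B_0$ and $B_1$. For $0\le\ell\le k$, let
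\[
V_{k,\ell}:=B_0^{-\ell}B_1^{\ell-k}1\in\C[[X]].
\]

\begin{lemma}\label{words}
For $1\le\ell\le k$, we have
\begin{align*}
\sum_{n\ge0}H_n(k,\ell;0;q)X^n&=B_1^kV_{k,\ell},\\
\sum_{n\ge1}H_n(k,\ell;1;q)X^n&=B_0^kDV_{k,\ell}-B_0^{k-\ell}DV_{k-\ell,0}.
\end{align*}
\end{lemma}

\begin{proof}
We identify a power series with the operator of multiplication by it. Conjugation by $X^i\mapsto q^{i^2}X^i$ sends $X^nD^s$ to $q^{n^2}X^nD^{s+2n}$. Conjugation by $1/(X)_\infty$ fixes $X$ and sends $D^s$ to $(X)_s^{-1}D^s$. Hence, for $n\ge0$ and $s+2n\ge0$,
\begin{equation}\label{rule}
B_0X^nD^sB_0^{-1}=q^{n^2}\frac{X^n}{(X)_{s+2n}}D^{s+2n}.
\end{equation}
Define operators
\[
Y_1:=B_0DB_0^{-1}=\sum_{n_1\ge0}X^{n_1}D,\qquad Y_{j+1}:=B_0D^{1-b}\,Y_j\,D^{-\chi_{j\ge\ell}}B_0^{-1}.
\]
Since $B_1=B_0D$, we have $Y_k=B_{1-b}^kD^bB_0^{-\ell}B_1^{\ell-k}$. Put $s_j:=1-bj+\sum_{r=1}^j(2n_r+\chi_{\ell>r})$, so that $s_0=1$. If $s_j\ge1$, then by \eqref{rule}, \eqref{binom}, and $DX=qXD$, the step from $Y_j$ to $Y_{j+1}$ sends
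\[
X^{n_j}D^{s_{j-1}}\longmapsto q^{n_j^2+(1-b)n_j}\sum_{n_{j+1}\ge n_j}\qbin{n_{j+1}-n_j+s_j-1}{n_{j+1}-n_j}X^{n_{j+1}}D^{s_j}.
\]
The coefficient here is the $j$th factor of \eqref{Hdef}. For $b=0$ we always have $s_j\ge1$, and applying $Y_k$ to $1$ gives the first identity.

For $b=1$ we have $s_j\ge1$ whenever $j<\ell$ or $n_\ell\ge1$. The tuples with $n_\ell=0$ contribute nothing to $H_n$ for $n\ge1$: they require $\ell<k$, and then $s_\ell=0$, so the $\ell$th Gaussian polynomial in \eqref{Hdef} vanishes. We therefore delete from $Y_\ell$ its only term with $n_\ell=0$, namely $D$. This subtracts $B_0^{k-\ell}DB_1^{\ell-k}$ from $Y_k$ and gives the second identity.
\end{proof}

Expanding in eigenvectors now gives the two Bailey pairs of \cite{BLR,HL}. Write
\[
P(\nu):=(2k+1)\binom{\nu+1}2-\ell\nu,\qquad
R_n:=\sum_{\nu=-n}^n(-1)^\nu q^{-P(\nu)},\qquad
R_n':=\sum_{\nu=-n}^{n-1}(-1)^\nu q^{-P(\nu)}.
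\]

\begin{lemma}\label{pairs}
For $1\le\ell\le k$, we have
\begin{align}
\sum_{n\ge0}H_n(k,\ell;0;q)X^n&=\sum_{n\ge0}q^{(k+1)n^2+kn}R_n\,g_n,\label{pair0}\\
\sum_{n\ge1}H_n(k,\ell;1;q)X^n&=-\sum_{n\ge1}q^{(k+1)n^2-n}\big(1-q^{2n}\big)R_n'\,f_n.\label{pair1}
\end{align}
\end{lemma}

\begin{proof}
We compute $V_{k,\ell}$ for $0\le\ell\le k$ using Lemma \ref{bailey}. In the expansion of $1$ given there, the terms $\nu=n$ and $\nu=-n-1$ add up to $(-1)^nq^{\binom n2}g_n$. So applying $B_1^{\ell-k}$ amounts to multiplying the $\nu$th term by $q^{(\ell-k)(\nu^2+\nu)}$. Next, $B_0^{-\ell}$ multiplies it by $q^{-\ell\nu^2}$. Since $q^{\nu^2}f_\nu=\sum_{n\ge|\nu|}q^{n^2}g_n$ by telescoping, we get
\[
V_{k,\ell}=\sum_{\nu\in\Z}(-1)^\nu q^{\nu^2-P(\nu)}f_\nu=\sum_{n\ge0}q^{n^2}R_n\,g_n.
\]
Applying $B_1^k$ proves \eqref{pair0}.

Moreover, $Dg_n=B_0^{-1}B_1g_n=q^n(f_n-f_{n+1})$, and so
\begin{align*}
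B_0^kDV_{k,\ell}&=f_0+\sum_{n\ge1}q^{(k+1)n^2}\big(q^nR_n-q^{-n}R_{n-1}\big)f_n\\
&=\sum_{n\ge1}q^{(k+1)n^2}\big(q^n-q^{-n}\big)R_n'\,f_n+\sum_{\nu\in\Z}(-1)^\nu q^{\binom{\nu+1}2-(k-\ell)\nu}f_\nu.
\end{align*}
Here we used $R_n=R_n'+(-1)^nq^{-P(n)}$ and $R_{n-1}=R_n'-(-1)^nq^{-P(-n)}$. The last sum depends only on $k-\ell$. When $\ell=0$, the substitution $\nu\mapsto-1-\nu$ shows that all $R_n'$ vanish. The last sum therefore equals $B_0^{k-\ell}DV_{k-\ell,0}$, and \eqref{pair1} follows from Lemma \ref{words}.
\end{proof}

We next sum the four series. They are described by the following data.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
j&c_j&E_j(n)&\Omega_j\subset\Z^2&M&(M+1)a_1\\\hline
1&1&(k+1)n^2+kn+\binom{n+1}2&|\nu|<|n+\frac12|&2k+2&k+\frac12\\
2&\frac12&(k+1)n^2+kn&|\nu|<|n+\frac12|&4k+3&2k\\
3&-1&(k+1)n^2+\binom n2&|\nu+\frac12|<|n|&2k+2&-\frac12\\
4&-1&(k+1)n^2&|\nu+\frac12|<|n|&4k+3&0
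\end{array}
\]

\begin{proposition}\label{hecke}
For $j\in\{1,2,3,4\}$, we have
\[
F_j(k,\ell;q)=c_j\sum_{(n,\nu)\in\Omega_j}(-1)^{n+\nu}q^{E_j(n)-P(\nu)}.
\]
\end{proposition}

\begin{proof}
For $|z|<1$, let $p_n(z):=\prod_{i=1}^n(z-q^i)$ and
\[
\mathcal F_b(z):=\sum_{n\ge b}(q)_{n-b}\,p_n(z)H_n(k,\ell;b;q).
\]
Take $(\rho_1,\rho_2,c)=(q^{n+1-b},q^{n+1}/z,q^{2n+2-b})$ in \eqref{gauss}, and use continuity at $z=0$. For $n\ge b$ this gives
\[
\sum_{i\ge n}\frac{(q)_{i-b}\,p_i(z)}{(q)_{i-n}(q)_{i+n+1-b}}=\frac{(q)_{n-b}}{(q)_n}\,\frac{p_n(z)}{(z)_{n+1-b}}.
\]
The coefficients of $g_n$ and $f_n$ in Lemma \ref{pairs} are $O(|q|^{n^2/3})$. By absolute convergence, we may thus replace $X^i$ by $(q)_{i-b}\,p_i(z)$ there, to obtain
\begin{equation}\label{Fz}
\begin{aligned}
\mathcal F_0(z)&=\sum_{n\ge0}q^{(k+1)n^2+kn}\big(1-q^{2n+1}\big)R_n\frac{p_n(z)}{(z)_{n+1}},\\
\mathcal F_1(z)&=-\sum_{n\ge1}q^{(k+1)n^2-n}\big(1+q^n\big)R_n'\frac{p_n(z)}{(z)_n}.
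\end{aligned}
\end{equation}
By definition, $F_1=\mathcal F_0(0)$, $F_3=\mathcal F_1(0)$, and $F_4=\mathcal F_1(-q)$.

We also have $F_2=\lim_{z\to-1^+}\mathcal F_0(z)$. To see this, write $\mathcal F_0(z)=\sum_nC_n(z)z^n$ with $C_n(z):=(q)_n(q/z)_nH_n(k,\ell;0;q)$. Since $1/(q)_i=1/(q)_\infty+O(|q|^i)$ for all $i\in\Z$, equations \eqref{fg} and \eqref{pair0} give $C_n(z)=C(z)+O(|q|^n)$ uniformly on $[-1,-\frac12]$, with $C$ continuous. Hence $\mathcal F_0(z)$ tends to $\frac12C(-1)+\sum_n(-1)^n(C_n(-1)-C(-1))$, which is the average defining $F_2$. The first series in \eqref{Fz} converges uniformly on the same interval.

Now insert
\[
p_n(0)=(-1)^nq^{\binom{n+1}2},\qquad\frac{p_n(-1)}{(-1)_{n+1}}=\frac{(-1)^n}2,\qquad\frac{p_n(-q)}{(-q)_n}=\frac{2(-q)^n}{1+q^n}
\]
into \eqref{Fz}. The results are the stated sums, with the terms $n$ and $-n-1$ combined if $j\le2$, and the terms $n$ and $-n$ combined if $j\ge3$. Indeed, $E_j(-n-1)=E_j(n)+2n+1$ for $j\le2$, while $E_3(-n)=E_3(n)+n$ and $E_4(-n)=E_4(n)$.
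\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M$ and $a_1$ from the table, and let $a_2:=\frac{2k+1-2\ell}{2(2k+1)}$. Then $2a_2$ is a quotient of odd integers. Since $M-1=d(2k+1)$, we have $(M-1)a_2=d(k-\ell+\frac12)$. It follows that $(M+1)a_1\pm(M-1)a_2\in\Z$ and that
\[
Q\big(a+(n,\nu)\big)=Q(a)+d\big(E_j(n)-P(\nu)\big).
\]
Write $(x,y)=a+(n,\nu)$. For $j\le2$ we have $0<a_2<a_1<\frac12$, so $x\pm y$ has the sign of $n+\frac12\pm\nu$. For $j\ge3$ we have $|a_1|<a_2<\frac12$, so $x\pm y$ has the sign of $n\pm(\nu+\frac12)$. In both cases $a_1\pm a_2\notin\Z$, and $|y|<|x|$ exactly when $(n,\nu)\in\Omega_j$. Proposition \ref{hecke} thus says that
\[
q^{Q(a)}F_j\big(k,\ell;q^d\big)=c_jS_{a;M}(\tau).
\]
With the cusp form $G$ of Theorem \ref{theta}, we may take $G_{j,k,\ell}:=c_jG$ and $\alpha:=Q(a)$.
\end{proof}

\section{Further questions and outlook}\label{outlook}

The argument suggests two problems.

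\textbf{1).} Rule \eqref{rule} applies however the factors $B_0$ and $B_1$ in Lemma \ref{words} are ordered. Which other orderings lead to Maass cusp forms?

\textbf{2).} By \eqref{fourier}, the coefficients of $G_{j,k,\ell}$ of negative index come from the cone $(M+1)|x|\le(M-1)|y|$, with weight $\frac12$ on its boundary. A $q$-hypergeometric formula for their generating function is asked for in \cite{BLR}. Can one be obtained from a product of the operators $B_0^{\pm1}$ and $D$?

\end{document}
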